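\documentclass[a4paper]{amsart}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{fact*}{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Sun}{Sun}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\qftp}{qftp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
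\newcommand{\sub}{\subseteq}
\newcommand{\Fr}{Fra\"{i}ss\'{e} }

\subjclass[2020]{05D05, 05C55, 03C15, 05D10, 05D40}
\keywords{sunflower conjecture, delta-system, vertex Ramsey number, ultrahomogeneous, free amalgamation}

\title{The sunflower conjecture for ultrahomogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a class $\K$ of finite structures and $B \in \K$, let $\Sun_\K(B,k)$ be the least size of a structure $C \in \K$ such that, whenever the points of $C$ are labelled by distinct $k$-sets, the labels of some copy of $B$ form a sunflower. For pure sets, this is the function in the Erd\H{o}s-Rado sunflower conjecture. We consider the age of any countable ultrahomogeneous relational structure with strong amalgamation and the infinite sunflower property, and any free amalgamation class with a single vertex isomorphism-type. For all of these classes we prove that $\Sun_\K(B,k) \leq (\log k)^{O(k)}$, and that $\Sun_\K(B,k)$ is at most exponential in $k$ if and only if the classical conjecture holds for $|B|$ petals. For free amalgamation classes the structured number is at most the square of the classical one, up to a factor $2^{o(k)}$, and the exponent $2$ is attained by $K_n$-free graphs. In contrast, the structured sunflower conjecture fails in general: we give a \Fr class in a finite binary language whose sunflower numbers are finite but at least doubly exponential.
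\end{abstract}

\maketitle

\section{Introduction}

A family of sets is a \emph{sunflower} if all intersections of two distinct members coincide; its members are its \emph{petals}. Write $\Sun(r,k)$ for the least $N$ such that any $N$ distinct $k$-sets include a sunflower with $r$ petals. Erd\H{o}s and Rado \cite{ER60} showed that $\Sun(r,k) \leq k!\,(r-1)^k+1$. The following bound refines the work of Alweiss, Lovett, Wu and Zhang \cite{ALWZ21} and of Rao \cite{Rao20}. (All logarithms are natural unless a base is shown.)

\begin{fact*}[{\cite[Thm.\ 1]{BCW21}}]
There is a constant $C_0$ such that $\Sun(r,k) \leq (C_0\, r \log k)^k$ for all $r,k \geq 2$.
\end{fact*}

The limit
\[
\gamma_r = \lim_{k \to \infty} \Sun(r,k)^{1/k} \in [r-1,\infty]
\]
exists by Lemma \ref{l:basic} below, and the \emph{sunflower conjecture} of \cite{ER60} states that $\gamma_r < \infty$ for all $r$. An exponential bound has recently been announced in \cite{OAI26}. We have not verified that work, and none of our proofs depends on it.

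Ackerman, Karker and Mirabi \cite{AKM25} asked for sunflowers which carry a prescribed first-order structure. It is convenient to phrase their definitions using labels.

\begin{defn}
A \emph{$k$-labelling} of a set or structure is an injective map $\lambda$ which assigns a $k$-set to each point. A subset is a \emph{sunflower for $\lambda$} if its labels form a sunflower.

A countably infinite structure $M$ has the \emph{infinite sunflower property} if, for every $k$ and every $k$-labelling $\lambda$ of $M$, some copy of $M$ in $M$ is a sunflower for $\lambda$.

Let $\K$ be a hereditary class of finite structures and let $B \in \K$. The \emph{structured sunflower number} $\Sun_\K(B,k)$ is the least size of a structure $C \in \K$ such that, for every $k$-labelling $\lambda$ of $C$, some copy of $B$ in $C$ is a sunflower for $\lambda$. If there is no such $C$, it is $\infty$. The class $\K$ has the \emph{finite sunflower property} if all these numbers are finite.
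\end{defn}

Sullivan and Winkel \cite{SW26} characterised the infinite sunflower property for relational \Fr structures with strong amalgamation. They also proved the finite sunflower property for each free amalgamation class which is \emph{transitive}, meaning that all of its one-point structures are isomorphic. These results say when structured sunflowers exist. Our subject is the question which has dominated the classical theory: how many sets are needed?

Clearly $\Sun_\K(B,k) \geq \Sun(|B|,k)$. We refer to the assertion that $\Sun_\K(B,k) \leq 2^{O(k)}$ for each $B \in \K$ as the \emph{structured sunflower conjecture} for $\K$. It does not follow from the classical conjecture by simply finding a large sunflower and looking inside it, since a large sunflower need not contain a copy of $B$.

Throughout, languages are relational, and we write $r = |B|$. We assume $r \geq 3$, as any two sets form a sunflower. Asymptotic notation refers to $k \to \infty$ with $B$ fixed.

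\subsection*{Main results}

Our first theorem shows that the infinite sunflower property, a purely qualitative condition, forces bounds of the same order as those for pure sets.

\begin{thmA}
For each $r \geq 3$ there is a constant $A$ with the following property. Let $M$ be a relational \Fr structure with strong amalgamation and the infinite sunflower property, let $\K = \Age(M)$, and let $B \in \K$ have $r$ points. Then:
\begin{enumerate}[label=(\roman*)]
\item $\Sun_\K(B,k) \leq r\,\gamma_r^{Ak}$ for all $k$;
\item $\Sun_\K(B,k) \leq (\log k)^{Ak}$ for all sufficiently large $k$.
\end{enumerate}
\end{thmA}

For free amalgamation classes we obtain a sharp comparison with the classical function.

\begin{thmB}
Let $B \in \K$ have $r \geq 3$ points.
\begin{enumerate}[label=(\roman*)]
\item If $\K$ is a transitive free amalgamation class, then $\Sun_\K(B,k) \leq \Sun(r,k)^2 \cdot 2^{o(k)}$.
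\item If $\K$ is the class of finite $K_n$-free graphs, $n \geq 3$, and $B$ contains $K_{n-1}$, then
\[
\Sun_\K(B,k) = \Sun(r,k)^2 \cdot 2^{o(k)}.
\]
\item If $\K$ is the class of all finite graphs, tournaments, oriented graphs or $h$-uniform hypergraphs, $h \geq 2$, then
\[
\Sun(r,k) \leq \Sun_\K(B,k) \leq O(k \log \Sun(r,k)) \cdot \Sun(r,k).
\]
\end{enumerate}
\end{thmB}

Thus for every class in Theorems A and B, \emph{the structured sunflower conjecture is equivalent to the classical one}. In particular, granted the exponential bound announced in \cite{OAI26}, it is true for all these classes. The limit of $\Sun_\K(B,k)^{1/k}$ is exactly $\gamma_r$ for graphs, and exactly $\gamma_r^2$ for triangle-free graphs when $B$ has an edge. The equivalence extends to rational and integer metric spaces, to free superpositions of all these classes, and to every ultrahomogeneous graph or oriented graph whose age has the finite sunflower property (Section \ref{s:more}).

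One might therefore expect the finite sunflower property always to come with exponential bounds. It does not.

\begin{thmC}
There is a \Fr class $\K$ with strong amalgamation, in a finite binary language, which has the finite sunflower property and contains a three-point structure $B$ with $\Sun_\K(B,k) \geq 2^{2^{k-1}}$ for all $k \geq 2$.
\end{thmC}

\subsection*{Structure of the paper}

Section \ref{s:prelim} fixes terminology and gives a general lower bound in terms of vertex Ramsey numbers. We prove Theorem A in Section \ref{s:trees} and Theorem B in Section \ref{s:free}. Section \ref{s:more} treats further classes using hypergraphs of large girth. Theorem C is proved in Section \ref{s:neg}.

\subsection*{The relationship to previous results}

Explicit bounds on structured sunflower numbers were first given in \cite{AKM25}, under the assumption of $3$-disjoint amalgamation. The proof of the finite sunflower property in \cite[Thm.\ B]{SW26} is an induction on $k$ which passes from a witness $D$ to a structure handling $k^{|D|}$ colourings, and so the bound it gives costs an exponential at each step. Liao \cite{Lia26} found further classes with the finite sunflower property. We are not aware of any earlier bound of the form $k^{o(k)}$ for, say, graphs or posets. Our arguments avoid induction on $k$ and use the classical function as a black box.

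Several of our tools are borrowed. Products of set systems and codes have long been used to compare versions of the sunflower conjecture (see \cite{ASU13}), and Lemma \ref{l:hash} is the standard lower bound for perfect hashing (see \cite{FK84}). Placing random blow-ups on the lines of a geometry without triangles is a method from the study of vertex Folkman numbers and Erd\H{o}s-Rogers functions \cite{DR11,MV24}. The geometry we use is of Ruzsa-Szemer\'edi type \cite{RS78}, built from Behrend's construction \cite{Beh46}. Lemma \ref{l:sparse} adapts the deletion arguments of Erd\H{o}s and Hajnal \cite{EH66} and of Ne\v{s}et\v{r}il and R\"odl \cite{NR78,NR89}.

\section{Labellings, hypergraphs and a lower bound} \label{s:prelim}

We identify $n \in \N$ with $\{0,\dots,n-1\}$. Fix $r \geq 3$, and let $f(k) = \Sun(r,k)-1$. This is the largest size of a family of $k$-sets with no $r$-petal sunflower; we call such a family \emph{sunflower-free}. We shall use two simple observations.
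\begin{enumerate}[label=(O\arabic*)]
\item \label{o:equal} If $k$-sets $X_0,\dots,X_{r-1}$ have $X_i \cap X_j$ the same for all $i \neq j$, then they are all equal or all distinct. Indeed, if two are equal then the common intersection has size $k$.
\item \label{o:count} After renaming the elements of the labels, which does not affect which subsets are sunflowers, an $N$-set has at most $(kN)^{kN}$ $k$-labellings.
\end{enumerate}

The following facts are classical.

\begin{lem} \label{l:basic}
We have $f(k+l) \geq f(k)f(l)$, and $f(k) \leq k(r-1)f(k-1)$ for $k \geq 2$. The limit $\gamma_r$ exists, and $(r-1)^k \leq f(k) \leq \gamma_r^k$.
\end{lem}
\begin{proof}
Take sunflower-free families of $k$-sets and of $l$-sets on disjoint ground sets. By \ref{o:equal}, the unions of one member of each form a sunflower-free family, which gives the first inequality. For the second, a maximal collection of disjoint members of a sunflower-free family covers at most $k(r-1)$ points. Every member contains one of these points, and each point lies in at most $f(k-1)$ members. The remaining claims follow from $f(1) = r-1$ and Fekete's lemma.
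\end{proof}

\begin{defn}
An \emph{$r$-graph} $H$ is a finite set of vertices together with a set of \emph{edges}, each of which is an ordered $r$-tuple of distinct vertices. We say that $H$ is \emph{$k$-forcing} if, for every $k$-labelling $\lambda$ of its vertices, some edge is a sunflower for $\lambda$.

Let $B$ be a structure enumerated as $b_0,\dots,b_{r-1}$. A structure $C$ on the vertex set of $H$ \emph{hosts} $H$ for $B$ if the map $b_i \mapsto v_i$ is an embedding for each edge $(v_0,\dots,v_{r-1})$.
\end{defn}

If some $C \in \K$ hosts a $k$-forcing $r$-graph for $B$, then $\Sun_\K(B,k) \leq |C|$.

For lower bounds, let $\Ram_\K(B,q)$ be the least size of a structure in $\K$ which contains a monochromatic copy of $B$ in every $q$-colouring of its points, or $\infty$ if there is none.

\begin{prop} \label{p:lower}
For $k \geq 2$ we have $\Sun_\K(B,k) \geq \Ram_\K(B,f(k-1))$.
\end{prop}
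\begin{proof}
Let $q = f(k-1)$, and suppose that $\chi : C \to q$ has no monochromatic copy of $B$. Take a sunflower-free family $X_0,\dots,X_{q-1}$ of $(k-1)$-sets, all disjoint from $C$, and put $\lambda(v) = X_{\chi(v)} \cup \{v\}$. Suppose that a copy $B'$ of $B$ is a sunflower for $\lambda$. By \ref{o:equal}, the sets $X_{\chi(v)}$, $v \in B'$, are all equal or all distinct. The first case contradicts the choice of $\chi$, and the second the choice of the family.
\end{proof}

\section{Structures with the infinite sunflower property} \label{s:trees}

\subsection{Sunflowers on the leaves of a tree}

\begin{defn}
Let $T_m$ be the $r$-graph whose vertices are the words of length $m$ over the alphabet $r$, and whose edges are the tuples
\[
(u\,0\,v_0,\ u\,1\,v_1,\ \dots,\ u\,(r-1)\,v_{r-1}),
\]
where $u$ is a word of some length $j < m$ and each $v_i$ is a word of length $m-j-1$. So an edge consists of $r$ leaves of the $r$-ary tree which all separate at a single node.
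\end{defn}

We want to show that $T_m$ is $k$-forcing for some $m$ of order $k$. If we add to the label of each leaf the $m$ non-root nodes on its branch, then every sunflower with $r$ petals is an edge. However, there are only $r^m$ leaves, far fewer than $\Sun(r,k+m)$. The remedy is to run $t$ copies of the tree in parallel and to let them share a single set of $m$ extra elements. The cost of these elements then becomes negligible as $t$ grows. A perfect hash code ensures that a sunflower separates completely in at least one of the copies.

Put
\[
\eps = \frac{r!}{(r-1)\,r^r}, \qquad Q(t) = \left\lfloor \tfrac12 e^{\eps t} \right\rfloor .
\]

\begin{lem} \label{l:hash}
If $Q(t) \geq r$, there is a set $P$ of $Q(t)$ words of length $t$ over the alphabet $r$ such that any $r$ distinct words of $P$ have $r$ distinct letters in some common coordinate.
\end{lem}
\begin{proof}
Let $Q = Q(t)$, and choose a list of $2Q$ words independently and uniformly at random. A given $r$-set of entries fails the condition with probability
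\[
(1-r!/r^r)^t \leq e^{-\eps(r-1)t} \leq (2Q)^{-(r-1)}.
\]
So the expected number of failing $r$-sets is at most $2Q/r! \leq Q$. Fix a list with at most $Q$ failing $r$-sets, delete one entry from each, and keep $Q$ of the remaining entries. These are distinct words, as any two of them lie in an $r$-set which does not fail.
\end{proof}

\begin{prop} \label{p:tree}
If $Q(t) \geq r$ and $Q(t)^m \geq \Sun(r,tk+m)$, then $T_m$ is $k$-forcing.
\end{prop}
\begin{proof}
Let $\lambda$ be a $k$-labelling of $T_m$, and take $P$ from Lemma \ref{l:hash}. For $x = (x_1,\dots,x_m) \in P^m$ and $i < t$, let $x[i] = x_1(i) \cdots x_m(i)$. This is a vertex of $T_m$. Define $\Lambda(x)$ to be the disjoint union
\[
\Lambda(x) = \{(x_1,\dots,x_j) \mid 1 \leq j \leq m\} \ \sqcup\ \bigsqcup_{i<t} \big(\{i\} \times \lambda(x[i])\big),
\]
where the $t+1$ parts are taken in $t+1$ fixed disjoint ground sets. The sets $\Lambda(x)$ have size $tk+m$, and they are distinct as the first part determines $x$. There are $Q(t)^m$ of them, so there are distinct $x^0,\dots,x^{r-1} \in P^m$ whose images under $\Lambda$ form a sunflower.

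Consider the first part. The intersection of the first parts of $\Lambda(x^a)$ and $\Lambda(x^b)$ has size equal to the length of the longest common initial segment of $x^a$ and $x^b$. So this length is the same number $j < m$ for all $a \neq b$. Hence the sequences $x^a$ agree in their first $j$ terms, and the words $x^0_{j+1},\dots,x^{r-1}_{j+1} \in P$ are pairwise distinct. By the choice of $P$, there is $i < t$ such that the letters $x^a_{j+1}(i)$, $a < r$, are pairwise distinct.

The vertices $x^0[i],\dots,x^{r-1}[i]$ therefore agree in their first $j$ letters and have pairwise distinct $(j+1)$th letters. In a suitable order, they form an edge of $T_m$. Restricting the sunflower to the part indexed by $i$, we see that $\lambda(x^a[i]) \cap \lambda(x^b[i])$ is the same for all $a \neq b$. So this edge is a sunflower for $\lambda$.
\end{proof}

\begin{cor} \label{c:tree}
The $r$-graph $T_m$ is $k$-forcing in each of the following cases:
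\begin{enumerate}[label=(\roman*)]
\item $\gamma_r < \infty$ and $m = \lfloor \eps^{-1} k \log \gamma_r \rfloor + 1$;
\item $k$ is sufficiently large and $m = k \lceil 3\eps^{-1} \log\log k \rceil$.
\end{enumerate}
\end{cor}
\begin{proof}
(i): For large $t$ we have $Q(t) \geq e^{\eps t}/4$, and so
\[
\frac{Q(t)^m}{\gamma_r^{tk+m}} \geq \big(e^{\eps m}\gamma_r^{-k}\big)^t (4\gamma_r)^{-m}.
\]
As $e^{\eps m} > \gamma_r^k$, the right side tends to infinity with $t$. By Lemma \ref{l:basic}, for large $t$ we get $Q(t)^m > f(tk+m)$, and Proposition \ref{p:tree} applies.

(ii): Let $t = \lceil 3\eps^{-1}\log\log k \rceil$, so that $m = tk$. For large $k$ we have
\[
Q(t) \geq \tfrac14(\log k)^3 \geq (C_0\, r\log(2tk))^2 \geq r.
\]
Hence $Q(t)^m \geq (C_0\, r\log(2tk))^{2tk} \geq \Sun(r,tk+m)$, and Proposition \ref{p:tree} applies again.
\end{proof}

\subsection{Hosting the tree}

A relational \Fr structure $M$ is \emph{locally replicable} if, for each finite $D \sub M$ and each $b \in M \setminus D$, the set $\{v \in M \mid \qftp(v/D) = \qftp(b/D)\}$ contains a copy of $M$. Here $\qftp$ denotes the quantifier-free type.

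\begin{fact}[{\cite[Thm.\ A, Prop.\ 2.15]{SW26}}] \label{f:lr}
A relational \Fr structure with strong amalgamation has the infinite sunflower property if and only if it is locally replicable.
\end{fact}

\begin{lem} \label{l:subst}
Let $M$ be locally replicable, let $d_0,\dots,d_{n-1} \in M$ be distinct, and let $F \in \Age(M)$ be non-empty. Then there are pairwise disjoint copies $F_0,\dots,F_{n-1}$ of $F$ in $M$ such that $d_i \mapsto u_i$ is an embedding for every choice of points $u_i \in F_i$.
\end{lem}
\begin{proof}
We replace the points one at a time. Suppose that $F_0,\dots,F_{i-1}$ have been chosen, disjoint from each other and from $\{d_i,\dots,d_{n-1}\}$, so that each tuple $(u_0,\dots,u_{i-1},d_i,\dots,d_{n-1})$ with $u_j \in F_j$ has the quantifier-free type of $(d_0,\dots,d_{n-1})$. Let
\[
D = F_0 \cup \dots \cup F_{i-1} \cup \{d_{i+1},\dots,d_{n-1}\}.
\]
By local replicability there is a copy $F_i$ of $F$ whose points all realise $\qftp(d_i/D)$. It is disjoint from $D$, and replacing $d_i$ by a point of $F_i$ does not change the type of any of the above tuples.
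\end{proof}

\begin{lem} \label{l:hosttree}
Let $M$ be locally replicable, and let $B \in \Age(M)$ have $r$ points. For each $m$, some member of $\Age(M)$ hosts $T_m$ for $B$.
\end{lem}
\begin{proof}
For $m = 0$ take a single point. Suppose that $F$ hosts $T_m$, and apply Lemma \ref{l:subst} to $F$ and the points of a copy of $B$. Identify $F_i$ with the set of words of length $m+1$ which begin with $i$. An edge of $T_{m+1}$ either lies in one $F_i$, where it is an edge of $T_m$, or belongs to $F_0 \times \dots \times F_{r-1}$. In both cases it is a copy of $B$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Fact \ref{f:lr} and Lemma \ref{l:hosttree}, we have $\Sun_\K(B,k) \leq r^m$ whenever $T_m$ is $k$-forcing. Part (i) is trivial if $\gamma_r = \infty$. Otherwise, Corollary \ref{c:tree}(i) gives the bound $r\,\gamma_r^{\eps^{-1} k\log r}$. Corollary \ref{c:tree}(ii) gives the bound $(\log k)^{4\eps^{-1} k\log r}$ for large $k$. So we may take $A = 4\eps^{-1}\log r$.
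\end{proof}

\begin{eg}
By the examples in \cite[Section 2]{SW26}, Theorem A applies to posets, to ordered graphs, and to $K^{(h)}_n$-free $h$-uniform hypergraphs with $n > h \geq 3$.

Posets show that we cannot take $A < 2$ when $\gamma_r$ is finite. Given a poset on $N$ points, remove chains of size $\geq \sqrt N$ for as long as possible. What remains has height $< \sqrt N$, so the poset is a union of at most $2\sqrt N$ chains and antichains. If $B$ is neither a chain nor an antichain, it follows that $\Ram_\K(B,q) > q^2/4$. Proposition \ref{p:lower} then gives $\Sun_\K(B,k) > f(k-1)^2/4$.
\end{eg}

\section{Free amalgamation classes} \label{s:free}

\subsection{Pasting along lines}

A finite structure is \emph{irreducible} if any two distinct points occur together in some related tuple. For each free amalgamation class $\K$ there is a set $\mathcal F$ of irreducible structures such that $\K$ consists of the finite structures embedding no member of $\mathcal F$ (see \cite[Lemma 3.7]{SW26}). So a finite structure lies in $\K$ as soon as all of its irreducible substructures do.

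\begin{defn}
A \emph{triangle-free geometry} is a finite set $V$ with a family of subsets, called \emph{lines}, such that two distinct lines share at most one point, and no three lines meet pairwise in three distinct points.
\end{defn}

\begin{lem} \label{l:paste}
Let $\K$ be a transitive free amalgamation class, let $B \in \K$, and let $V$ be a triangle-free geometry. For each line $\ell$, let $\varphi_\ell : \ell \to B$ be a map. Then there is $C \in \K$ with domain $V$ such that $\varphi_\ell|_U$ is an embedding whenever $U \sub \ell$ and $\varphi_\ell$ is injective on $U$.
\end{lem}
\begin{proof}
Give each point of $V$ the unique one-point type of $\K$. Let $\bar v$ be a tuple with at least two distinct entries. Put $\bar v$ in a relation $R$ exactly when $\bar v$ lies in a line $\ell$, the map $\varphi_\ell$ is injective on the set of its entries, and $\varphi_\ell(\bar v) \in R^B$. As there is at most one such line, the embedding condition holds.

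Let $X \sub C$ be irreducible, with distinct points $x,y$. These lie on a unique line $\ell$. Any other point of $X$ is collinear with both $x$ and $y$, and so lies on $\ell$, as the geometry is triangle-free. Any two distinct points of $X$ occur in a related tuple, whose line must be $\ell$, so they have different images under $\varphi_\ell$. Thus $X$ embeds in $B$, and it follows that $C \in \K$.
\end{proof}

We need a geometry with long lines, a moderate number of lines through each point, and few points.

\begin{lem} \label{l:geom}
Let $2 \leq d \leq L$. There is a triangle-free geometry on $N \leq L^2\exp(O(\sqrt{\log L\log d}))$ points with $dN/L$ lines, each of size $L$. The implied constant is absolute.
\end{lem}
\begin{proof}
Let $h = 2 + \lceil\sqrt{\log L/\log d}\,\rceil$, let $u = \lceil (hL)^{1/(h-2)} \rceil$, and let $n = (du)^h$. Then $n \leq (2d)^h(hL)^{1+2/(h-2)}$, and so $n \leq L\exp(O(\sqrt{\log L \log d}))$.

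The vectors in $\{0,\dots,u-1\}^h$ have at most $hu^2$ different norms, so at least $u^{h-2}/h \geq L$ of them lie on one sphere about the origin. Read $L$ such vectors as the digits of integers in base $du$, obtaining a set $X \sub \{0,\dots,n-1\}$. We claim:
\begin{equation} \tag{$\ast$}
\text{if } x,y,z \in X,\ a,b \geq 1,\ a+b \leq d \text{ and } ax+by = (a+b)z, \text{ then } x=y=z.
\end{equation}
Indeed, no carrying occurs on either side, so the same equation holds for the digit vectors, and a sphere contains no three distinct collinear points.

Let $p = dn$ and $V = X \times \Z/p\Z$, so that $N = Ldn$ satisfies the stated bound. For $0 \leq a < d$ and $b \in \Z/p\Z$, take the line $\{(x,ax+b) \mid x \in X\}$, which we say has \emph{slope} $a$. This gives $dp = dN/L$ lines. Distinct lines of equal slope are disjoint. If lines of slopes $a \neq a'$ meet at points with first coordinates $x$ and $x'$, then $p$ divides $(a-a')(x-x')$. This number has absolute value $< p$, so $x = x'$ and the points coincide.

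Finally, suppose that three distinct lines meet pairwise. They have slopes $a_1 < a_2 < a_3$. Let $x_{ij}$ be the first coordinate of the point common to the $i$th and $j$th lines. Eliminating the intercepts, we get
\[
(a_2-a_1)x_{12} + (a_3-a_2)x_{23} \equiv (a_3-a_1)x_{13} \pmod p.
\]
Both sides lie in $[0,p)$, so they are equal. By $(\ast)$ we have $x_{12} = x_{23} = x_{13}$, and the three points coincide.
\end{proof}

\subsection{Determining the growth rate}

\begin{proof}[Proof of Theorem B]
Write $s = \Sun(r,k)$. We have $s > 2^k$ and $\log s = O(k\log\log k)$. We may assume that $k$ is large.

(i): Apply Lemma \ref{l:geom} with $L = 2s$ and $d = k^3$. The resulting geometry $V$ has
\[
N \leq s^2\exp\big(O(\sqrt{\log s\log k})\big) = s^2 \cdot 2^{o(k)}
\]
points. Choose all values $\varphi_\ell(v) \in B$, for lines $\ell$ and points $v \in \ell$, independently and uniformly at random. Let $C \in \K$ be given by Lemma \ref{l:paste}.

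Fix a $k$-labelling $\lambda$ of $V$. Any $s$ points include an $r$-point sunflower for $\lambda$. So each line contains more than $s/r$ pairwise disjoint such sunflowers, found by removing them one at a time. Fix such a collection in each line. This gives at least $dN/(2r)$ pairs $(\ell,U)$, where $U \sub \ell$ is a sunflower. For each pair, $\varphi_\ell$ is injective on $U$ with probability $\rho = r!/r^r$, and in this case $U$ is a copy of $B$ in $C$. These events depend on disjoint sets of random choices, so they are independent. Hence the probability that no copy of $B$ is a sunflower for $\lambda$ is at most $\exp(-\rho k^3N/(2r))$.

By \ref{o:count}, the probability that this happens for some $\lambda$ is at most
\[
\exp\Big(kN\log(kN) - \frac{\rho k^3N}{2r}\Big).
\]
This is $< 1$, as $\log(kN) = O(k\log\log k)$. So $\Sun_\K(B,k) \leq N$.

(ii): The upper bound is (i). Let $C$ be a $K_n$-free graph on $N$ vertices. While some vertex has at least $\sqrt N$ neighbours in the remaining graph, give these neighbours a new colour and remove them. This uses at most $\sqrt N$ colours, and each of their classes is $K_{n-1}$-free. The graph which is left has all degrees $< \sqrt N$, so it has a proper colouring with $\lceil\sqrt N\rceil$ further colours. We have coloured $C$ with at most $2\sqrt N+1$ colours so that there is no monochromatic $K_{n-1}$, and hence no monochromatic copy of $B$. So $\Ram_\K(B,q) > (q-1)^2/4$. By Proposition \ref{p:lower} and Lemma \ref{l:basic},
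\[
\Sun_\K(B,k) > \frac{(f(k-1)-1)^2}{4} = \Omega\Big(\frac{s^2}{k^2}\Big).
\]

(iii): Only the upper bound needs proof. Let $N \geq 2s$, and let $C$ be a uniformly random member of $\K$ on a fixed $N$-set. Each $r$-subset is a copy of $B$ with some probability $\rho > 0$ which depends only on $B$ and $\K$. For $r$-subsets which pairwise share at most one point, these events are independent.

Fix a $k$-labelling, and take a maximal family of $r$-point sunflowers which pairwise share at most one point. Say it has $T$ members. Join two points if they lie in a common member. This graph has at most $r^2T/2$ edges, so by Tur\'an's theorem it has an independent set of size $\geq N^2/(N+r^2T)$. By maximality this set has fewer than $s$ points, whence $T \geq N^2/(2r^2s)$. By \ref{o:count}, the probability that some labelling has no sunflower which is a copy of $B$ is at most
\[
\exp\Big(kN\log(kN) - \frac{\rho N^2}{2r^2s}\Big).
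\]
This is $< 1$ for $N = \lceil c\,ks\log s\rceil$, where $c$ is a sufficiently large constant.
\end{proof}

\section{Further classes} \label{s:more}

\subsection{Hypergraphs of large girth}

A \emph{$j$-cycle} in an $r$-graph, for $j \geq 2$, consists of distinct edges $e_i$ and distinct vertices $v_i$, indexed by $i \in \Z/j\Z$, such that $v_i$ lies in both $e_i$ and $e_{i+1}$. An $r$-graph has \emph{girth $> g$} if it has no $j$-cycle with $j \leq g$.

The \emph{$w$-fold blow-up} of an $r$-graph $H$ on $V$ has vertex set $V \times w$, and its edges are the tuples which project to edges of $H$.

\begin{lem} \label{l:sparse}
For all $r,g \geq 3$ there is $c \in \N$ with the following property. If $H$ is a $k$-forcing $r$-graph on $n$ vertices and $w = (kn)^c$, then we can delete edges from the $w$-fold blow-up of $H$ to obtain a $k$-forcing $r$-graph of girth $> g$.
\end{lem}
\begin{proof}
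Let $\delta = 1/(2g)$, and retain each edge of the blow-up independently with probability $p = w^{1-r+\delta}$.

Fix a $k$-labelling of $V \times w$. There are $w^n$ ways to select one vertex above each vertex of $H$. Each selection spans a copy of $H$, and so contains an edge which is a sunflower. Each edge lies in $w^{n-r}$ selections. Hence at least $w^r$ edges of the blow-up are sunflowers. By Chernoff's inequality, the probability that fewer than $w^{1+\delta}/2$ of them are retained is at most $\exp(-w^{1+\delta}/8)$. If $c$ is large, then
\[
(knw)^{knw}\exp(-w^{1+\delta}/8) < \tfrac12 .
\]
So by \ref{o:count}, with probability $> 1/2$, every labelling has at least $w^{1+\delta}/2$ retained edges which are sunflowers.

To specify a $j$-cycle in the blow-up, we choose the projections of its edges, the positions of the shared vertices within the edges, and at most $(r-1)j$ second coordinates. So the expected number of retained $j$-cycles is at most $(r^2n^r)^jw^{(r-1)j}p^j = (r^2n^r)^jw^{\delta j}$. The sum over $j \leq g$ is at most $g(r^2n^r)^gw^{1/2}$, which is $< w^{1+\delta}/4$ if $c$ is large. So with probability $> 1/2$, fewer than $w^{1+\delta}/2$ cycles of length $\leq g$ are retained.

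Take an outcome with both properties, and delete one edge from each of these cycles.
\end{proof}

\begin{defn}
A class $\K$ \emph{admits pasting} if, for each $B \in \K$ with $r \geq 3$ points, there is $g$ such that every $r$-graph of girth $> g$ is hosted for $B$ by a member of $\K$. (Compare the large-girth amalgamation property of \cite{Lia26}.)
\end{defn}

\begin{eg} \label{e:pasting}
The following classes admit pasting.
\begin{enumerate}[label=(\alph*)]
\item \emph{Transitive free amalgamation classes.} Take $g = 3$, and apply Lemma \ref{l:paste} with the edges as lines.
\item \emph{Oriented graphs with no independent set of size $n$.} Take $g = 3$, place a copy of $B$ on each edge, and put an arbitrarily directed arc on every pair which lies in no edge. Any two points of an independent set then lie in a common edge, so the whole set lies in one copy of $B$.
\item \emph{Metric spaces with non-zero distances in $\Sigma \cap (0,D]$}, where $\Sigma$ is a set of positive reals closed under addition and $D \leq \infty$. This includes the ages of the rational Urysohn space and sphere, and integer metric spaces of bounded or unbounded diameter.

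Let $\Delta$ and $\mu$ be the largest and smallest non-zero distances in $B$, and let $g \geq \max\{3,\Delta/\mu\}$. Place a copy of $B$ on each edge, and take the shortest-path metric truncated at $\Delta$. All distances are permitted ones. Suppose that the distance between two points $u,v$ of an edge $e$ has decreased. Take a shortest path from $u$ to $v$ with as few steps as possible. It has fewer than $g$ steps, and by the triangle inequality in $B$, consecutive steps lie in different edges. The vertex-edge incidence graph of these edges together with $e$ is a forest, and our path gives a walk in this forest without backtracking. So the path is the single step from $u$ to $v$ inside $e$, a contradiction.
\end{enumerate}
\end{eg}

\begin{rem}
Some restriction on the distances is needed in (c). The finite metric spaces with distances in $\{1,3\}$ are just equivalence relations, and they do not have the finite sunflower property. For this reason we have argued directly rather than through \cite[Prop.\ 3.17]{SW26}, whose hypotheses as stated allow this distance set.
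\end{rem}

Say that $\K$ has \emph{classical bounds} if, for each $B \in \K$ with $r \geq 3$ points, we have $\Sun_\K(B,k) \leq (\log k)^{O(k)}$, and also $\Sun_\K(B,k) \leq 2^{O(k)}$ provided that $\gamma_r < \infty$. The \emph{free superposition} of classes $\K_1,\dots,\K_l$ in disjoint languages consists of the finite structures whose reducts lie in the respective classes $\K_i$.

\begin{prop} \label{p:super}
Suppose that each of $\K_1,\dots,\K_l$ either admits pasting or is the age of a locally replicable \Fr structure. Then their free superposition has classical bounds.
\end{prop}
\begin{proof}
Fix $B$, with an enumeration, and choose $g \geq 3$ large enough for the reducts of $B$ in all of the classes which admit pasting. Take $m$ as in either part of Corollary \ref{c:tree}, and apply Lemma \ref{l:sparse} to $T_m$. We obtain a $k$-forcing $r$-graph $H$ of girth $> g$ which is contained in a $w$-fold blow-up of $T_m$ and has $(kr^m)^{O(1)}$ vertices.

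If $\K_i$ admits pasting, then a member of $\K_i$ hosts $H$ for the corresponding reduct of $B$. Otherwise, a member of $\K_i$ hosts $T_m$ by Lemma \ref{l:hosttree}. Applying Lemma \ref{l:subst} to its points, with any $F \in \K_i$ of size $w$, we obtain a host for the whole blow-up, and so for $H$. Superposing these $l$ structures on the vertex set of $H$ gives a host of $H$ for $B$, of the required size.
\end{proof}

For example, ordered rational metric spaces have classical bounds, as do posets carrying an additional triangle-free graph.

\subsection{Ultrahomogeneous graphs and oriented graphs}

\begin{cor}
Let $M$ be a countably infinite ultrahomogeneous graph or oriented graph. If $\Age(M)$ has the finite sunflower property, then it has classical bounds.
\end{cor}
\begin{proof}
Suppose first that $M$ has a non-trivial invariant equivalence relation. Let $B$ consist of two equivalent points and a point from another class, and label each $v \in M$ by $\{v,[v]\}$, where $[v]$ is its class. By ultrahomogeneity, each copy of $B$ has exactly one equivalent pair, so it is not a sunflower. Hence $M$ is primitive.

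By the classifications of Lachlan and Woodrow \cite{LW80} and of Cherlin \cite{Che98}, and up to complementation in the case of graphs, $M$ is one of the following:
\begin{itemize}
\item the limit of a free amalgamation class (this includes the edgeless case);
\item the generic oriented graph with no independent set of size $n$, for some $n \geq 2$;
\item $(\Q,<)$ or the generic poset;
\item one of the oriented graphs $\mathbb S(2)$, $\mathbb S(3)$, $\mathbb P(3)$.
\end{itemize}
The first two cases follow from Example \ref{e:pasting} and Proposition \ref{p:super}. The structures in the third case have the infinite sunflower property \cite[Section 2]{SW26}, so Theorem A applies. Each structure in the last case is, by its construction, a union of three subsets on which the arc relation is a partial order, but is not itself a partial order. So $\Ram_{\Age(M)}(B,3) = \infty$ for any finite substructure $B$ which is not a partial order. By Proposition \ref{p:lower}, this case does not occur.
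\end{proof}

\section{A negative example} \label{s:neg}

Let $\K$ be the class of structures isomorphic to finite sets of closed intervals in $\Q$, all of whose endpoints are distinct. The language has four binary relations, which record how each endpoint of one interval compares with each endpoint of another. Amalgamating the linear orders on the endpoints shows that $\K$ is a \Fr class with strong amalgamation.

\begin{lem} \label{l:intfinite}
The class $\K$ has the finite sunflower property.
\end{lem}
\begin{proof}
Let $B \in \K$ have $r$ points, fix $k$, and let $N$ be large. To each pair $P = \{i < j\} \sub N$ assign the interval $[i+\delta_P,\,j+\delta_P]$, where the $\delta_P$ are distinct rationals in $(0,1)$. This defines a structure $C \in \K$ on the set of pairs. On any family of pairwise disjoint pairs, the induced structure is that of the intervals $[i,j]$. So any $2r$ elements of $N$ can be divided into $r$ disjoint pairs which form a copy of $B$.

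Let $\lambda$ be a $k$-labelling of $C$, and enumerate each label as $\lambda_0(P),\dots,\lambda_{k-1}(P)$. By Ramsey's theorem for triples and quadruples, there is $H \sub N$ of size $h = \max\{2r,8\}$ such that, for distinct pairs $P,P' \sub H$, the truth of $\lambda_a(P) = \lambda_b(P')$ depends only on $a$, $b$ and the order type of $(P,P')$. Identify $H$ with $\{0,\dots,h-1\}$.

Suppose that $\lambda_a(P) = \lambda_b(P')$ for some disjoint pairs $P,P' \sub H$. We may assume that $P \cup P' = \{0,2,4,6\}$. Write $P' = \{i < j\}$. Increasing $i$ or $j$ by one does not change the order type of $(P,P')$, so
\[
\lambda_b(\{i+1,j\}) = \lambda_b(\{i,j\}) = \lambda_b(\{i,j+1\}).
\]
By the choice of $H$, it follows that $\lambda_b$ takes equal values on any two pairs in $H$ with the same larger element, and on any two with the same smaller element. So $\lambda_b$ is constant on the pairs in $H$.

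Thus the labels of any two disjoint pairs in $H$ intersect exactly in the set of values of those $\lambda_b$ which are constant on the pairs in $H$. Every family of disjoint pairs in $H$ is therefore a sunflower, and one such family is a copy of $B$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $\K$ as above, and let $B$ consist of two disjoint intervals together with a third interval containing both. Let $C \in \K$ have fewer than $2^q$ points. For $I \in C$, let $n(I) \geq 1$ be the number of intervals of $C$ contained in $I$, and give $I$ the colour $\lfloor\log_2 n(I)\rfloor \in q$. If $I$ contains disjoint intervals $J$ and $J'$ of colour $c$, then $n(I) \geq n(J)+n(J') \geq 2^{c+1}$, so $I$ does not have colour $c$. Hence there is no monochromatic copy of $B$, and $\Ram_\K(B,q) \geq 2^q$. By Proposition \ref{p:lower} and Lemma \ref{l:basic} with $r = 3$,
\[
\Sun_\K(B,k) \geq 2^{f(k-1)} \geq 2^{2^{k-1}}.
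\]
Together with Lemma \ref{l:intfinite}, this proves the theorem.
\end{proof}

\section{Further questions}

By Proposition \ref{p:lower}, the structured sunflower conjecture for $\K$ implies that $\Ram_\K(B,q)$ is bounded by a polynomial in $q$ for each $B$. This is the obstruction behind Theorem C, and we know of no other.

\begin{qn}
Let $\K$ be a \Fr class in a finite relational language with the finite sunflower property and polynomial vertex Ramsey numbers. Must $\K$ have classical bounds?
\end{qn}

Theorem A assumes strong amalgamation, and we were not able to remove this assumption. The generic meet-semilattice gives an example with the infinite sunflower property to which Lemma \ref{l:subst} does not apply (see \cite[Section 2]{SW26}).

\begin{qn}
Does the class of finite meet-semilattices have classical bounds? What is the best exponent $A$ in Theorem A, and is it $2$ for posets?
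\end{qn}

\end{document}
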